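\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\diam{\mathrm{diam}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sN{\mathcal{N}}
\def\sX{\mathcal{X}}
\def\bD{{\overline D}}
\def\1{\mathbf{1}}
\def\wh{\widehat}

\begin{document}

\title[Heat kernel for reflected jump processes]
{A short proof of the heat kernel estimates for reflected jump processes
on Ahlfors regular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Chen proved that two-sided mixed stable-like heat kernel estimates pass
from a symmetric jump process on a metric measure space to its reflection on any
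Ahlfors regular open set. We give a short proof that uses no covering and no
partition of unity. A function on the open set is majorized, rather than
extended, by one explicit series in the ambient heat semigroup, whose energy is
bounded by the spectral theorem. Regularity of the reflected Dirichlet form is
then read off from the heat kernel estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Heat kernel bounds for a symmetric diffusion are inherited by its reflection on
a sufficiently well connected domain; see \cite{GS} for Gaussian bounds and
\cite{Mu1} for sub-Gaussian bounds. For jump processes a lower bound on the
volume of the domain is enough. In Euclidean space this goes back to Chen and
Kumagai \cite{CK}. On metric measure spaces it is due to Cao and Chen \cite{CC},
under the following condition, which in the theory of function spaces is called
the measure density condition \cite{HIT}.

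\begin{definition}
A subset $D$ of a metric measure space $(\sX,d,m)$ is \emph{Ahlfors regular} if,
for some $c_D>0$,
\begin{equation}\label{e:ahlfors}
m(B(x,r)\cap D)\ge c_D\, m(B(x,r))
\quad\text{for all }x\in D\text{ and }0<r<\diam(D)/2.
\end{equation}
\end{definition}

The main theorem of \cite{CC}, restated as Theorem \ref{T:main} below, says that
if a pure jump Dirichlet form on $\sX$ has the mixed stable-like heat kernel
estimates ${\bf HK}(\phi)$, then its reflection on such an open set is regular
and has the same estimates. By the stability theorem of Chen, Kumagai and Wang
\cite{CKW} and Malmquist \cite{Ma}, there are two things to prove about the
reflected form: that it is regular, and that it satisfies the cut-off Sobolev
inequality ${\rm CSJ}(\phi)$.

We know of two earlier proofs. Cao and Chen build an extension operator from a
Whitney cover of $\sX\setminus\bD$, a partition of unity and a family of weights
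on $D$, and estimate its energy in three regimes. Murugan
\cite[Section 2.7]{Mu2} deduces the result from his theorem that a capacity upper
bound implies ${\rm CSJ}(\phi)$. That theorem rests on a non-local version of the
Whitney blending of Eriksson-Bique \cite{E}, and on an identification of the
domain of the form by partitions of unity. Both proofs first reach an inequality
on balls and then pass to annuli by a further covering.

We use the same stability theorem, and replace the rest by two observations.

First, the left side of ${\rm CSJ}(\phi)$ is increasing in $|f|$. To transfer the
inequality from $\sX$ to $D$ it is therefore enough to find a \emph{majorant} of
$|f|$ with controlled energy on $\sX$. The ambient semigroup supplies one, namely
a constant multiple of
\[
P_{t_0}|f|+\sum_{k\ge0}P_{t_k}h_k,\qquad t_k=4^{-k}t_0,
\]
where $h_k$ is the oscillation of $f$ at scale $\phi^{-1}(t_k)$ and all functions
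are extended by zero. The series dominates $|f|$ because $P_t$ dominates averages
over balls, and its terms are almost orthogonal by the spectral theorem. The
construction works directly on an annulus.

Second, regularity need not be proved beforehand. We apply the stability theorem
to the closure of the restrictions of ambient functions, which is regular by
construction. The heat kernel upper bound so obtained forces this closure to be
the whole reflected Dirichlet space.

The ingredients have precedents. The plan of transferring ${\rm CSJ}(\phi)$ from
the ambient space is that of \cite{CC}, and monotonicity in $|f|$ is also used in
\cite{Mu2}. Sums over scales of smoothed non-negative functions are a classical
tool for Besov capacities \cite[Chapter 4]{AH}, and our energy bound is an
instance of the $J$-method of real interpolation. That heat kernel bounds
determine the domain of a form is well known; see \cite[Theorem 2.40(d)]{KM}. Our
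contribution is the semigroup majorant and the resulting proof. The method gives
neither the extension operator of \cite{CC} nor the capacity criterion of
\cite{Mu2}, which are of independent interest.

Section \ref{S:2} states the conditions, the known results that we use, and the
theorem. The majorant is constructed in Section \ref{S:3}, and the proof is
completed in Section \ref{S:4}. The appendix concerns only the known results. It
is included because \cite{CKW,Ma} state them for unbounded spaces, whereas here,
as in \cite{CC,Mu2}, they are needed for bounded spaces too.

\section{Conditions and main theorem}\label{S:2}

A \emph{metric measure space} $(\sX,d,m)$ is a locally compact separable metric
space with a Radon measure of full support. Balls $B(x,r)$ are open,
$V(x,r):=m(B(x,r))$, and $B_D(x,r):=B(x,r)\cap D$. We write $a\lesssim b$ if
$a\le Cb$ with $C$ independent of the points, sets, radii, times and functions
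under consideration, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{definition}
Condition (VD) holds if $V(x,2r)\lesssim V(x,r)$ for $x\in\sX$ and $r>0$.
Condition (QRVD) holds if there are $\lambda_0\ge2$ and $K>1$ such that
\[
V(x,\lambda_0r)\ge K\,V(x,r)\quad\text{whenever }r>0\text{ and }
d(x,\sX\setminus\{x\})\le r<\diam(\sX)/\lambda_0.
\]
\end{definition}

\subsection{Consequences of (VD) and (QRVD)}
For a Borel set $D\subset\sX$, let $m_0:=m(\,\cdot\cap D)$, regarded as a measure
on $\bD$, and let $V_0(x,r):=m(B_D(x,r))$.

\begin{lemma}\label{L:vol}
Assume {\rm (VD)}, and let $D$ be Ahlfors regular. Then
\begin{equation}\label{e:vol}
V_0(x,r)\asymp V(x,r)\quad\text{for }x\in\bD\text{ and }0<r\le\diam(D),
\end{equation}
and $(\bD,d,m_0)$ satisfies {\rm (VD)}. It satisfies {\rm (QRVD)} if
$(\sX,d,m)$ does.
\end{lemma}

\begin{proof}
Pick $y\in B_D(x,r/3)$. Then $B(y,r/3)\subset B(x,r)\subset B(y,2r)$, so
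\eqref{e:ahlfors} and (VD) give $V_0(x,r)\ge cV(x,r)$ for some $c>0$. This proves
\eqref{e:vol}, and hence the doubling of $V_0$ for $r\le\diam(D)$. For larger $r$
we have $V_0(x,2r)=V_0(x,r)$.

For (QRVD), choose $n$ with $cK^n\ge2$, and let
$d(x,\bD\setminus\{x\})\le r<\diam(D)/\lambda_0^n$. Since
$d(x,\sX\setminus\{x\})\le r$, we may apply (QRVD) on $\sX$ $n$ times to get
\[
V_0(x,\lambda_0^nr)\ge cV(x,\lambda_0^nr)\ge cK^nV(x,r)\ge2V_0(x,r).\qedhere
\]
\end{proof}

\subsection{Main result}
Fix an increasing bijection $\phi$ of $[0,\infty)$ with $\phi(1)=1$ such that,
for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{e:phi}
(R/r)^{\beta_1}\lesssim\phi(R)/\phi(r)\lesssim(R/r)^{\beta_2}
\quad\text{for }0<r\le R.
\end{equation}
Under (VD), summing over dyadic annuli gives
\begin{equation}\label{e:tail}
\int_{\sX\setminus B(x,r)}\frac{m(dy)}{V(x,d(x,y))\phi(d(x,y))}
\le\sum_{k\ge0}\frac{V(x,2^{k+1}r)}{V(x,2^kr)\phi(2^kr)}
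\lesssim\frac1{\phi(r)}.
\end{equation}

By a \emph{pure jump form} we mean a regular symmetric Dirichlet form
$(\sE,\sF)$ on $L^2(\sX;m)$ such that
\[
\sE(u,v)=\frac12\int_{\sX\times\sX}(u(x)-u(y))(v(x)-v(y))\,J(dx,dy),
\qquad u,v\in\sF,
\]
where $J(dx,dy)=J(x,y)m(dx)m(dy)$ and $J(x,y)\ge0$ is symmetric. As in
\cite{CKW,Ma}, we do not require $\sF$ to contain every $L^2$ function of finite
energy. Let $(P_t)$ be the semigroup and $(X_t)$ the Hunt process of the form.
Put $\sE_\lambda(u,v):=\sE(u,v)+\lambda\langle u,v\rangle$, where
$\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, and
\begin{align*}
\Gamma(u)(x)&:=\int_\sX(u(x)-u(y))^2J(x,y)\,m(dy),\\
\sE^U(u)&:=\int_{U\times U}(u(x)-u(y))^2J(dx,dy).
\end{align*}
A \emph{cut-off function} for $A\subset B$ is a function $\varphi$ with
$\1_A\le\varphi\le\1_B$.

\begin{definition}
\begin{enumerate}[(a)]
\item ${\bf J}_\phi$ holds if
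$J(x,y)\asymp\big(V(x,d(x,y))\phi(d(x,y))\big)^{-1}$ for $x\ne y$.

\item ${\bf HK}(\phi)$ holds if, outside a properly exceptional set $\sN$, the
process has a transition density such that, for $t>0$ and
$x,y\in\sX\setminus\sN$,
\begin{equation}\label{e:HK}
p(t,x,y)\asymp\frac1{V(x,\phi^{-1}(t))}\wedge\frac t{V(x,d(x,y))\phi(d(x,y))}.
\end{equation}

\item ${\rm CSJ}(\phi)$ holds if there is $C_0\in(0,1]$ such that, for all
$0<r\le R$, almost all $x_0\in\sX$ and all $f\in\sF$, some cut-off function
$\varphi\in\sF$ for $B(x_0,R)\subset B(x_0,R+r)$ satisfies
\[
\int_{B^*}f^2\,\Gamma(\varphi)\,dm\lesssim
\int_{U\times U^*}(f(x)-f(y))^2J(dx,dy)+\frac1{\phi(r)}\int_{B^*}f^2\,dm.
\]
Here $B^*=B(x_0,R+(1+C_0)r)$, $U=B(x_0,R+r)\setminus B(x_0,R)$ and
$U^*=B^*\setminus B(x_0,R-C_0r)$.
\end{enumerate}
\end{definition}

We use the two directions of the known characterization of ${\bf HK}(\phi)$.

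\begin{proposition}[{cf.\ \cite[Propositions 3.1, 3.3 and 3.6]{CKW}}]\label{P:known}
Assume {\rm (VD)}. A pure jump form with ${\bf HK}(\phi)$ has the following
properties.
\begin{enumerate}[\rm (a)]
\item It is conservative: $P_t1=1$ a.e.\ for every $t>0$.
\item It satisfies ${\bf J}_\phi$, after $J$ is changed on a null set.
\item For $x_0\in\sX$ and $R,s>0$ there is a cut-off function $\varphi\in\sF$
for $B(x_0,R)\subset B(x_0,R+s)$ such that
\begin{equation}\label{e:cut}
\int_\sX g^2\,\Gamma(\varphi)\,dm\lesssim\sE_{1/\phi(s)}(g,g)
\quad\text{for all }g\in\sF.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.13]{CKW}, \cite[Theorem 1.20]{Ma}}]\label{T:known}
Assume {\rm (VD)} and {\rm (QRVD)}. A pure jump form that satisfies
${\bf J}_\phi$ and ${\rm CSJ}(\phi)$ satisfies ${\bf HK}(\phi)$.
\end{theorem}

\begin{remark}
The framework of \cite{Ma} is the present one with $m(\sX)=\infty$, which under
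(VD) and (QRVD) means that $\sX$ is unbounded. The appendix proves Proposition
\ref{P:known} and derives the bounded case of Theorem \ref{T:known} from the
unbounded one. Relative compactness of balls, a standing assumption in
\cite{CKW}, plays no part in our own arguments. When $\sX$ has this property, so
does every space to which we apply Theorem \ref{T:known}.
\end{remark}

The \emph{reflected form} on $L^2(\bD;m_0)$ is given by
\[
\bar\sF:=\{u\in L^2(\bD;m_0):\ \sE^D(u)<\infty\},\qquad
\bar\sE(u,u):=\tfrac12\,\sE^D(u).
\]
It is closed, by Fatou's lemma.

\begin{theorem}[{Cao and Chen \cite[Theorem 2.8]{CC}}]\label{T:main}
Let $(\sX,d,m)$ satisfy {\rm (VD)} and {\rm (QRVD)}, let $(\sE,\sF)$ be a pure
jump form with ${\bf HK}(\phi)$, and let $D\subset\sX$ be a non-empty Ahlfors
regular open set. Then $(\bar\sE,\bar\sF)$ is a regular Dirichlet form on
$L^2(\bD;m_0)$, and $(\bD,d,m_0,\bar\sE,\bar\sF)$ satisfies {\rm (VD)},
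{\rm (QRVD)} and ${\bf HK}(\phi)$.
\end{theorem}

If $D$ is a single point, the reflected heat kernel is the constant $1/m(D)$ and
the theorem is trivial. In Sections \ref{S:3} and \ref{S:4} we assume its
hypotheses and that $\diam(D)>0$.

\section{A majorant}\label{S:3}

\begin{proposition}\label{P:maj}
Let $U\subset D$ be a Borel set, let $0<s\le\diam(D)$, and put
$U_s:=\{x\in D:B_D(x,s)\subset U\}$. For every $f\in\bar\sF$ there is $g\in\sF$
such that $|f|\le g$ a.e.\ on $U_s$ and
\begin{equation}\label{e:maj}
\sE_{1/\phi(s)}(g,g)\lesssim\sE^U(f)+\frac1{\phi(s)}\int_Uf^2\,dm.
\end{equation}
\end{proposition}

\begin{proof}
For $k\ge0$ let $t_k:=4^{-k}\phi(s)$ and $s_k:=\phi^{-1}(t_k)$. By \eqref{e:phi},
$s_{k+1}\asymp s_k$. Set $h_k:=0$ on $\sX\setminus U$ and
\[
h_k(y):=\Big(\frac1{V(y,s_k)}\int_{U\cap B(y,2s_k)}(f(y)-f(z))^2\,m(dz)\Big)^{1/2}
\quad\text{for }y\in U.
\]
We show that $g$ can be taken to be a constant multiple of
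\[
g_0:=P_{t_0}(|f|\1_U)+\sum_{k\ge0}P_{t_k}h_k.
\]

\emph{Energy bound.} If $\rho:=d(y,z)>0$, then summing a geometric series and
using (VD), \eqref{e:phi} and ${\bf J}_\phi$ gives
\[
\sum_{k:\,2s_k>\rho}\frac1{t_kV(y,s_k)}
\le\frac{4/3}{\phi(\rho/2)V(y,\rho/2)}\lesssim J(y,z).
\]
Multiplying by $(f(y)-f(z))^2$ and integrating over $U\times U$, we obtain
\begin{equation}\label{e:osc}
\sum_{k\ge0}t_k^{-1}\|h_k\|_2^2\lesssim\sE^U(f).
\end{equation}
For $\xi\ge0$ we have $(\xi+t_0^{-1})e^{-(t_j+t_k)\xi}\le2/(t_j\vee t_k)$. So by
the spectral theorem, for $u,v\in L^2(\sX;m)$,
\begin{equation}\label{e:orth}
|\sE_{1/t_0}(P_{t_j}u,P_{t_k}v)|\le\frac{2\|u\|_2\|v\|_2}{t_j\vee t_k}
=2\cdot2^{-|j-k|}\,\frac{\|u\|_2}{\sqrt{t_j}}\,\frac{\|v\|_2}{\sqrt{t_k}}.
\end{equation}
Since $2ab\le a^2+b^2$ and $\sum_j2^{-|j-k|}\le3$, every finite set $I$ of
indices satisfies
\[
\sE_{1/t_0}\Big(\sum_{k\in I}P_{t_k}h_k,\sum_{k\in I}P_{t_k}h_k\Big)
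\le6\sum_{k\in I}t_k^{-1}\|h_k\|_2^2.
\]
By \eqref{e:osc} the series defining $g_0$ converges in $\sF$. Its terms are
non-negative, so it converges a.e.\ to the same limit. Bounding the term
$P_{t_0}(|f|\1_U)$ by \eqref{e:orth} with $j=k=0$, we see that $g_0$ satisfies
\eqref{e:maj}.

\emph{Pointwise bound.} By \eqref{e:osc}, $h_k\to0$ a.e. Fix
$x\in U_s\setminus\sN$ with $h_k(x)\to0$. Let $B_k:=B_D(x,s_k)$, and let $a_k$ be
the mean of $f$ over $B_k$. For $y\in B_k$ we have
$B_k\subset U\cap B(y,2s_k)$ and, by \eqref{e:vol} and (VD),
\[
m(B_{k+1})\asymp m(B_k)\asymp V(x,s_k)\asymp V(y,s_k).
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e:mean}
|f(y)-a_k|\lesssim h_k(y)\quad\text{for every }y\in B_k.
\end{equation}
Taking $y=x$ shows that $a_k\to f(x)$. By \eqref{e:HK},
$p(t_k,x,\cdot)\gtrsim1/V(x,s_k)$ a.e.\ on $B(x,s_k)$. So averaging
\eqref{e:mean} over $y\in B_{k+1}$ gives
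\[
|a_{k+1}-a_k|\lesssim\frac1{V(x,s_k)}\int_{B(x,s_k)}h_k\,dm\lesssim P_{t_k}h_k(x).
\]
In the same way, $|a_0|\lesssim P_{t_0}(|f|\1_U)(x)$. Therefore
\[
|f(x)|\le|a_0|+\sum_{k\ge0}|a_{k+1}-a_k|\lesssim g_0(x).\qedhere
\]
\end{proof}

\section{Heat kernel estimates}\label{S:4}

Restriction to $\bD$ is a contraction from $(\sF,\sE_1)$ to
$(\bar\sF,\bar\sE_1)$. Let $\sF_0$ be the closure of its range. The unit
contraction operates on the range, so $(\bar\sE,\sF_0)$ is a Dirichlet form
\cite[Theorem 3.1.1]{FOT}. The restrictions of functions in $\sF\cap C_c(\sX)$
are dense in $\sF_0$ and, by Tietze's theorem, in $C_c(\bD)$. Thus
$(\bar\sE,\sF_0)$ is regular, and is a pure jump form on $L^2(\bD;m_0)$ with
kernel $J$. It satisfies ${\bf J}_\phi$, by Proposition \ref{P:known}(b) and
\eqref{e:vol}.

\begin{theorem}\label{T:CSJ}
The form $(\bar\sE,\sF_0)$ satisfies ${\rm CSJ}(\phi)$ on $(\bD,d,m_0)$.
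\end{theorem}

\begin{proof}
Fix $x_0\in\bD$, $0<r\le R$ and $f\in\sF_0$, and put $s:=r/5$. Let $\varphi$ be
the cut-off function for $B(x_0,R+2s)\subset B(x_0,R+3s)$ from Proposition
\ref{P:known}(c). Its restriction lies in $\sF_0$ and is a cut-off function for
the balls in $\bD$ of radii $R$ and $R+r$ about $x_0$. If $s>\diam(D)$, this
restriction is constant and there is nothing to prove. Otherwise let
\[
U:=B_D(x_0,R+5s)\setminus B(x_0,R),\qquad
A:=B_D(x_0,R+4s)\setminus B(x_0,R+s),
\]
and take $g$ from Proposition \ref{P:maj}. Since $A\subset U_s$, we have
$|f|\le g$ a.e.\ on $A$. For $x\in D\setminus A$ the function $\varphi$ is
constant on $B(x,s)$, so $\Gamma(\varphi)(x)\lesssim1/\phi(s)$ by \eqref{e:tail}.
With $B^*:=B_D(x_0,R+2r)$, it follows from \eqref{e:cut} and \eqref{e:maj} that
\begin{align*}
\int_{B^*}f^2\,\Gamma(\varphi)\,dm
&\lesssim\int_\sX g^2\,\Gamma(\varphi)\,dm+\frac1{\phi(s)}\int_{B^*}f^2\,dm\\
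&\lesssim\sE^U(f)+\frac1{\phi(r)}\int_{B^*}f^2\,dm.
\end{align*}
For the reflected form, the integral defining $\Gamma(\varphi)$ runs over $D$
only, which decreases the left side. As $U\subset U^*$, this is
${\rm CSJ}(\phi)$ with $C_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma \ref{L:vol} gives (VD) and (QRVD). By Theorems \ref{T:CSJ} and
\ref{T:known}, $(\bar\sE,\sF_0)$ satisfies ${\bf HK}(\phi)$. Since this form is
regular, it only remains to show that $\sF_0=\bar\sF$.

Let $(Q_t)$ be its semigroup and $q$ its heat kernel. Proposition
\ref{P:known}(a), applied to $(\bar\sE,\sF_0)$, gives $Q_t1=1$. By
${\bf HK}(\phi)$ and ${\bf J}_\phi$, $q(t,x,y)\lesssim tJ(x,y)$ for $x\ne y$.
Hence, for $u\in\bar\sF$ and all $t>0$,
\[
\frac1t\int_D(u-Q_tu)u\,dm
=\frac1{2t}\int_{D\times D}(u(x)-u(y))^2q(t,x,y)\,m(dx)m(dy)\lesssim\sE^D(u).
\]
An $L^2$ function for which the left side stays bounded as $t\downarrow0$ belongs
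to the domain of the form \cite[Lemma 1.3.4]{FOT}. So $u\in\sF_0$.
\end{proof}

\begin{remark}
Openness of $D$ was not used. The proof applies to every Ahlfors regular Borel
set with at least two points.
\end{remark}

\appendix
\section{The quoted results, including bounded spaces}

\begin{proof}[Proof of Proposition \ref{P:known}]
The arguments are standard; compare \cite[Section 3]{CKW}. Cut-off functions made
from resolvents were used in \cite{AB}.

(a) Integrating \eqref{e:HK} over $B(x,\phi^{-1}(t))$ gives $P_t1\ge c>0$ off
$\sN$, for all $t$. So if $\zeta$ is the lifetime, then
$k(x):=\mathbb E_x[e^{-\zeta}]\le1-c$ off $\sN$. Let $\tau_n\uparrow\zeta$ be the
exit times from relatively compact open sets increasing to $\sX$. The form has no
killing part, so for a.e.\ $x$ we have $\tau_n<\zeta$ $\mathbb P_x$-a.s.\ on
$\{\zeta<\infty\}$; see \cite[Section 4.5]{FOT}. By the strong Markov property,
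\[
k(x)=\mathbb E_x\big[e^{-\tau_n}k(X_{\tau_n});\,\tau_n<\zeta\big]
\le(1-c)\,\mathbb E_x[e^{-\tau_n}]\longrightarrow(1-c)k(x).
\]
Thus $k=0$ a.e.

(b) For non-negative $u,v\in\sF\cap C_c(\sX)$ with disjoint supports,
\[
\int u(x)v(y)\,J(dx,dy)=-\sE(u,v)=\lim_{t\downarrow0}t^{-1}\langle P_tu,v\rangle.
\]
Inserting \eqref{e:HK} gives the bounds in ${\bf J}_\phi$ almost everywhere.

(c) By \eqref{e:HK} and \eqref{e:tail},
$P_t\1_{\sX\setminus B(x,s/2)}(x)\le Ct/\phi(s)$. Put
\[
\lambda:=3C/\phi(s),\qquad E:=B(x_0,R+s/2),\qquad
w:=\int_0^\infty\lambda e^{-\lambda t}P_t\1_E\,dt\in\sF.
\]
Then $0\le w\le1$. Up to a null set, $w\le1/3$ off $B(x_0,R+s)$ and, by (a),
$w\ge2/3$ on $B(x_0,R)$. So a version of $\varphi:=(3w-1)^+\wedge1\in\sF$ is a
cut-off function for these balls, and $\Gamma(\varphi)\le9\Gamma(w)$ a.e.

Let $g\in\sF$ be bounded. Write $\delta u:=u(x)-u(y)$ and
$\gamma:=(g(x)^2+g(y)^2)/2$. From
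$\delta(wg^2)=\gamma\,\delta w+\frac12(w(x)+w(y))(g(x)+g(y))\,\delta g$ we get
\[
\delta w\;\delta(wg^2)\ge\gamma(\delta w)^2-2\sqrt\gamma\,|\delta w|\,|\delta g|
\ge\tfrac12\gamma(\delta w)^2-2(\delta g)^2.
\]
Integrate against $J$ and use
$\sE(w,wg^2)=\lambda\langle\1_E-w,wg^2\rangle\le\lambda\|g\|_2^2$. This gives
$\int g^2\Gamma(w)\,dm\le8\sE(g,g)+4\lambda\|g\|_2^2$, and hence \eqref{e:cut}.
Unbounded $g$ are handled by truncation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:known} for bounded $\sX$]
In the spirit of \cite{Ma} we pass to an auxiliary space, here by adding atoms.
We may assume that $L:=\diam(\sX)>0$. Let $a:=m(\sX)$, and note that $1\in\sF$,
by ${\rm CSJ}(\phi)$ with $R>L$. Form $\wh\sX:=\sX\sqcup\{o_1,o_2,\dots\}$, where
for $y\in\sX\cup\{o_1,\dots,o_{n-1}\}$ we set
\[
m(\{o_n\}):=2^na,\qquad d(o_n,y):=2^nL,\qquad
J(o_n,y)=J(y,o_n):=\frac1{2^na\,\phi(2^nL)}.
\]
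Hats refer to this space, and functions on $\sX$ are extended by zero. For
$x\in\sX$ we have $\wh V(x,r)=V(x,r)$ if $r\le2L$, and $\wh V(x,r)\asymp ar/L$ if
$r\ge L/\lambda_0$. Also $\wh V(o_n,r)\asymp a(2^n\vee(r/L))$. So (VD), (QRVD)
and ${\bf J}_\phi$ hold on $\wh\sX$. The added jumps have total rate at most
$\kappa:=\sum_{n\ge1}1/\phi(2^nL)\lesssim1/\phi(L)$ from each point, with
equality on $\sX$. Hence $J$ defines a pure jump form $\wh\sE$ with domain
$\wh\sF:=\{u\in L^2(\wh\sX;m):u|_\sX\in\sF\}$.

We check ${\rm CSJ}(\phi)$ for $\wh\sE$. If $x_0\in\sX$ and $R\le L$, use the
cut-off function $\varphi$ given on $\sX$, for which
$\wh\Gamma(\varphi)\le\1_\sX\Gamma(\varphi)+\kappa$, and note that
$\kappa\lesssim1/\phi(r)$. In all other cases $\wh B(x_0,R)$ is at distance at
least $R$ from its complement. Its indicator $\varphi\in\wh\sF$ then has
$\wh\Gamma(\varphi)\lesssim1/\phi(r)$ by \eqref{e:tail}. The unbounded case of
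the theorem now gives ${\bf HK}(\phi)$ on $\wh\sX$.

If $u\in\sF$ has mean zero, then $\wh\sE(u,v)=\sE_\kappa(u,v|_\sX)$ for all
$v\in\wh\sF$. Since $1\in\sF$, the resolvents of $\sE$ preserve mean zero.
Comparing resolvents, we get $\wh P_tf=e^{-\kappa t}P_tf$ for all
$f\in L^2(\sX;m)$ of mean zero. By symmetry $\wh P_t\1_\sX$ is orthogonal to all
such $f$, so it equals a constant $\pi(t)$ on $\sX$. As
$\wh\sE(\1_\sX,\1_\sX)=\kappa a$, we have $\pi(t)=1-\kappa t+o(t)$. Splitting a
function into its mean and its part of mean zero, we find that $P_t$ has the
kernel
\[
p(t,x,y)=e^{\kappa t}\big(\wh p(t,x,y)-\varepsilon(t)\big),\qquad
\varepsilon(t):=\frac{\pi(t)-e^{-\kappa t}}a=o(t)\quad\text{as }t\downarrow0.
\]
This is a transition density outside a single properly exceptional set. Indeed,
the two forms have the same polar subsets of $\sX$, and for $f$ in a countable
dense subset of $C_c(\sX)$, both $P_tf(x)$ and $\wh P_tf(x)$ are quasi-continuous
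in $x$ and right continuous in $t$.

For $x,y\in\sX$ and $t\le\phi(L)$, the right side of \eqref{e:HK} is the same for
$\sX$ and $\wh\sX$, and is at least $t/(a\phi(L))$. So \eqref{e:HK} holds for $p$
on some interval $(0,T]$. In particular $p(T,x,y)\asymp1/a$. For $t\ge T$, the
semigroup property and $P_{t-T}1=1$ give $p(t,x,y)\asymp1/a$, and the right side
of \eqref{e:HK} is also comparable to $1/a$.
\end{proof}

\end{document}
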